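\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ct}{\mathcal{C}^{\mathrm{t}}}
\newcommand{\Cfg}{\mathcal{C}^{\mathrm{fg}}}
\newcommand{\ac}{\mathscr{A}}
\newcommand{\fuk}{\mathcal{F}uk}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{A short computation of persistence $K$-groups}
\author{Claude}
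\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran, Cornea and Zhang computed the $K$-groups of three triangulated
persistence categories of filtered chain complexes in terms of the
Novikov ring. We derive all three computations from one elementary
cancellation lemma, without a normal form for filtered complexes. We
also give a short proof of their energy estimate for cone
decompositions of embedded exact Lagrangians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the central
theorem of \cite{BCZ}, and that of its main symplectic application. A
triangulated persistence category (TPC) $\C$ has persistence modules as
morphism spaces, and its morphisms of level $0$ form a triangulated
category $\C_0$. The Grothendieck group of $\C_0$ is denoted by
$K(\C)$. The basic examples are the homotopy category $\Ct$ of tame
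filtered complexes, its subcategory $\Cfg$ of finitely generated
complexes, and the subcategory $\ac\Cfg\subset\Cfg$ of acyclic ones.
Biran, Cornea and Zhang \cite[Theorem 4.1.2]{BCZ} found multiplicative
isomorphisms
\begin{equation}\label{eq:three}
K(\Ct)\cong\La,\qquad K(\Cfg)\cong\La_P,\qquad
K(\ac\Cfg)\cong\La_P^{(0)}
\end{equation}
onto the integral Novikov ring, the ring of Novikov polynomials, and
the ideal of polynomials with coefficient sum zero.

\medskip

In Section \ref{s:complexes} we prove this theorem in full. The map in
\eqref{eq:three} counts the generators of a complex at each filtration
level, with signs, and the difficulty is its injectivity. The original
proof starts from the Barannikov normal form and treats the three
categories in turn. We use a single lemma instead: a complex whose
signed count vanishes is killed by every function that is additive on
cones. The lemma comes from splitting off the cycles and dividing a
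Poincar\'e polynomial by $1+x$. It handles all levels at once, so that
infinite complexes need no limiting argument. Applied to the $K$-class,
it gives the first two isomorphisms. Applied to the $K$-class of a
complex coned off at a high level, it gives the third.

\medskip

Section \ref{s:symp}, which is independent of Section
\ref{s:complexes}, concerns \cite[Theorem 8.1.4]{BCZ}. This is a lower
bound for the weight of a cone decomposition of an embedded Lagrangian.
The original proof counts the bars of the endomorphism module of an
iterated cone. We only locate the levels at which that module can
change, and for this the five lemma is enough. The bar count in the
statement has to be taken over all degrees together, as it is in the
original proof. An example in \S\ref{ss:example} shows that the
estimate fails for the degree-by-degree count displayed in
\cite[\S8.1]{BCZ}.

\section{Prerequisites}

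The conventions are those of \cite{BCZ}. No result of that paper is
used in the proofs.

\subsection{Novikov rings}
The ring $\La$ consists of the series $\sum_{a\in\R}n_at^a$, $n_a\in\Z$,
with finitely many non-zero terms below any given exponent. The finite
sums form the subring $\La_P$, and
$\La_P^{(0)}=\{P\in\La_P\mid P(1)=0\}$.

\subsection{Filtered complexes}\label{ss:filtered}
Complexes are $\Z$-graded, over a fixed field. A filtration on $C$ is
given by a level function $\ell:C\to\R\cup\{-\infty\}$ whose sublevel
sets $C^{\le a}$ are graded subcomplexes. The complex is \emph{tame} if
$C^{\le a}$ has finite total dimension for all $a$ and is zero for
$a\ll0$. It is \emph{finitely generated} if moreover $\dim C<\infty$.
We write $E_1(a)$ for the complex with one generator, of degree $0$ and
level $a$.

Put $(TA)_i=A_{i-1}$. The cone of a filtration preserving chain map
$f:A\to B$ is $\Cone(f)=B\oplus TA$, with the direct sum filtration and
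$\partial(y,x)=(\partial y+fx,-\partial x)$. The morphisms of $\Ct_0$
and $\Cfg_0$ are such maps up to filtration preserving homotopy, and
the exact triangles are those isomorphic to cone triangles. An object
of $\Cfg$ is \emph{acyclic} if it has a contracting homotopy that
raises levels by a bounded amount. In finite dimension the bound is
automatic, so this just means that its unfiltered homology vanishes.

For $C$ tame, set
\[
\gr_aC=C^{\le a}/C^{<a},\qquad \Spec(C)=\{a\in\R\mid\gr_aC\neq0\}.
\]
The set $\Spec(C)$ is finite below any bound. Choose a homogeneous
basis of each $\gr_aC$ and lift it to homogeneous vectors of
$C^{\le a}$. By induction along $\Spec(C)$, the lifts of level at most
$a$ form a basis of $C^{\le a}$, for every $a$. We call a homogeneous
basis of $C$ with this property \emph{adapted}. In particular, a tame
complex with zero differential is determined up to filtered isomorphism
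by its Poincar\'e polynomials
\[
p_a(C)=\sum_i\dim(\gr_aC)_i\,x^i\in\Z[x,x^{-1}],\qquad a\in\R.
\]

\subsection{Triangulated persistence categories}\label{ss:tpc}
The remaining prerequisites are needed only in Section \ref{s:symp}.
See \cite{TPC} for the general definition of a TPC. Here $\C$ is the
homotopy category of a pre-triangulated filtered dg-category. It has
morphism spaces $\hom^s(A,B)$, $s\in\R$, and persistence maps
$i_{s,s'}$. Composition adds levels, and both composition and the
translation $T$ commute with the persistence maps. We denote by
$H(A,B)$ the graded persistence module
\[
H^s_q(A,B)=\hom^s(A,T^qB).
\]
An exact triangle of $\C_0$, placed in either variable, gives a long
exact sequence at each level $s$, natural in $s$.

An object $Q$ is \emph{$r$-acyclic} if $i_{0,r}(\id_Q)=0$. A morphism
$\phi:Y\to N$ of $\C_0$ is an \emph{$r$-isomorphism} if its cone $Q$ is
$r$-acyclic. In that case there are $\psi,\psi'\in\hom^r(N,Y)$ with
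\begin{equation}\label{eq:inverses}
\phi\circ\psi=i_{0,r}(\id_N),\qquad \psi'\circ\phi=i_{0,r}(\id_Y).
\end{equation}
Indeed, $i_{0,r}$ vanishes on $\hom^0(N,Q)$ and on
$\hom^0(T^{-1}Q,Y)$, so the two right-hand sides lift by exactness.

Suppose that $H(A,B)$ has finitely many bars in all. The Euler pairing
$\kappa(A,B)\in\La_P$ of \cite{BCZ} is the sum of $(-1)^q(t^c-t^d)$
over these bars $[c,d)$, where $q$ is the degree of the bar and
$t^\infty=0$. Write $P_{\le s}$ for the sum of the coefficients of $P$
at exponents $\le s$. Checking one bar at a time gives
\begin{equation}\label{eq:euler}
\kappa(A,B)_{\le s}=\chi\bigl(H^s(A,B)\bigr).
\end{equation}

\subsection{Fukaya categories}\label{ss:fuk}
Fix finitely many closed, oriented, exact, gradable, embedded
Lagrangians in general position in a Liouville manifold. Let $\X$
consist of these Lagrangians, with primitives and gradings, and assume
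that it is closed under shifting both. The TPC $\C\fuk(\X)$ is
constructed over $\Z_2$ in \cite[Chapter 3]{TPC}. It is a homotopy
category of filtered $A_\infty$-modules, and we identify $L\in\X$ with
its Yoneda module. We need two features of the construction.
\begin{itemize}
\item[(F1)] For $L,L'\in\X$, the module $H(L,L')$ is the persistence
homology of a finitely generated Floer complex. Thus it has finitely
many bars.
\item[(F2)] The Floer complex of $(L,L)$ is a Morse complex of $L$
placed at level $0$. Thus the maps $i_{s,s'}$ of $H(L,L)$ are
isomorphisms for $0\le s\le s'$.
\end{itemize}

\section{The $K$-groups of filtered complexes}\label{s:complexes}

\subsection{The main theorem}
For a tame complex $C$ define
\begin{equation}\label{eq:lambda}
\la(C)=\sum_a\chi(\gr_aC)\,t^a=\sum_e(-1)^{\deg e}\,t^{\ell(e)}\in\La,
\end{equation}
where $e$ runs through any adapted basis.

\begin{thm}[{\cite[Theorem 4.1.2]{BCZ}}]\label{t:main}
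The formula $[C]\cdot[D]=[C\otimes D]$ makes $K(\Ct)$ and $K(\Cfg)$
into rings, and $K(\ac\Cfg)$ into a $K(\Cfg)$-module.
\begin{enumerate}
\item Formula \eqref{eq:lambda} gives a ring isomorphism
$\la:K(\Ct)\to\La$. It is the only ring homomorphism that sends
$[E_1(a)]$ to $t^a$ for all $a\in\R$.
\item The composite $K(\Cfg)\to K(\Ct)\to\La$ is a ring isomorphism
onto $\La_P$.
\item The composite $K(\ac\Cfg)\to K(\Cfg)\to\La_P$ is an isomorphism
onto $\La_P^{(0)}$, as modules over $K(\Cfg)\cong\La_P$.
\end{enumerate}
\end{thm}

\begin{rem}
(a) The proof in \cite{BCZ} rests on the normal form of \cite{Bar}. For
(3) it also uses an auxiliary ring of double-exponent polynomials given
by generators and relations, the identification of that ring with
$\La_P^{(0)}$, and the tensor products of the elementary complexes. For
(1) it indicates a further truncation argument. None of these is needed
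below.

(b) Part (2) has other proofs. Kuwagaki and Zhang \cite{KZ} recover it
from a computation of $K$-theory spectra due to Efimov \cite{Efi}. It
also follows quickly from the fact that the Grothendieck group of
bounded complexes over an additive category is the split Grothendieck
group of that category \cite{Ros}; see also
\cite[Theorem 5.3.1]{Bon}. The idea of discarding the differential
comes from this classical argument, and for (2) alone our proof is a
variant of it. That argument removes one degree at a time. It therefore
does not terminate for unbounded complexes, as in (1), and it leaves
the acyclic subcategory in (3).

(c) Rings of series occur as completed or asymptotic Grothendieck
groups in \cite{AS,Nai}, and as Grothendieck rings of graded modules in
\cite{Gal}. The analogue of the theorem for constructible sheaves is
due to Kashiwara \cite{Kas}.
\end{rem}

\subsection{A cancellation lemma}
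Fix $S\subset\R$ and consider the tame complexes $A$ with
$\Spec(A)\subset S$. This class is closed under cones and under
$T^{\pm1}$. A function $v$ from it to an abelian group is called
\emph{additive} if
\[
v(G)=v(B)-v(A)
\]
whenever $G$ is isomorphic, as a filtered complex, to
$\Cone(f:A\to B)$. Taking $f=0$ shows that $v(0)=0$, that $v$ is
invariant under isomorphism, that $v(TA)=-v(A)$, and that
$v(A\oplus B)=v(A)+v(B)$.

\begin{lem}\label{l:cancel}
Let $C$ be a tame complex with $\la(C)=0$, and let $S=\Spec(C)$. Then
$v(C)=0$ for every additive function $v$.
\end{lem}

\begin{proof}
Give $Z=\ker\partial$ the induced filtration. Since $\gr_aZ$ injects
into $\gr_aC$, an adapted basis of $Z$ extends to an adapted basis of
$C$. Let $W$ be the span of the added vectors, with zero differential.
Then $C=Z\oplus W$ as filtered graded spaces, and
$C=\Cone(\partial:T^{-1}W\to Z)$ as filtered complexes. Hence
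\[
v(C)=v(Z)+v(W)=v(C^\flat),
\]
where $C^\flat$ is $C$ with its differential replaced by zero.

The hypothesis says that each $p_a(C)$ vanishes at $x=-1$. Divide it by
$1+x$ and separate the positive and negative terms of the quotient.
This gives Laurent polynomials $u_a,u'_a$ with non-negative integer
coefficients such that
\[
p_a(C)+(1+x)u_a=(1+x)u'_a,\qquad a\in S.
\]
Let $U$ and $U'$ be the complexes with zero differential and spectrum
in $S$ whose Poincar\'e polynomials are $u_a$ and $u'_a$. They are tame,
because $S$ is finite below any bound. By \S\ref{ss:filtered},
\[
C^\flat\oplus U\oplus TU\cong U'\oplus TU'.
\]
Applying $v$ gives $v(C^\flat)=0$.
\end{proof}

Division by $1+x$ is the familiar device behind the Morse inequalities;
compare \cite[\S5.3]{BCZ}.

\subsection{Tame and finitely generated complexes}\label{ss:12}

\begin{proof}[Proof of parts (1) and (2)]
The functor $\gr_a$ preserves homotopies and cones, and its values are
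finite dimensional. So $\chi\circ\gr_a$ is additive on exact triangles.
Thus $\la$ defines a homomorphism on each of the three $K$-groups,
compatibly with the maps between them. In each group every element is
the class of an object, since $[A]-[B]=[A\oplus TB]$.

\emph{Bijectivity.} The series $\sum n_at^a$ is the value of $\la$ on
the complex with zero differential and $|n_a|$ generators of level $a$,
placed in degree $0$ if $n_a>0$ and in degree $1$ if $n_a<0$. So the
images of $K(\Ct)$ and $K(\Cfg)$ are $\La$ and $\La_P$. If $\la(C)=0$,
Lemma \ref{l:cancel} with $v(A)=[A]$ gives $[C]=0$ in $K(\Ct)$. If $C$
is finitely generated, then so is every tame complex with spectrum in
$\Spec(C)$, and the same argument gives $[C]=0$ in $K(\Cfg)$.

\emph{Products.} If $\{e\}$ and $\{e'\}$ are adapted bases of $C$ and
$D$, then $\{e\otimes e'\}$ is an adapted basis of $C\otimes D$, in
which degrees and levels add. Hence $C\otimes D$ is tame and
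\begin{equation}\label{eq:product}
\la(C\otimes D)=\la(C)\la(D).
\end{equation}
So the ring structures pulled back from $\La$ and $\La_P$ by the
bijections $\la$ are given by $[C]\cdot[D]=[C\otimes D]$.

\emph{Uniqueness.} We must show that a ring endomorphism $\rho$ of
$\La$ which fixes $\La_P$ pointwise is the identity. Let $z\in\La$ have
only positive exponents. Then $1-2z$ is a unit, and so is $1-2\rho(z)$.
The lowest coefficient of a unit is $\pm1$, so $\rho(z)$ has no
negative exponents. Now for $y\in\La$ and $R\in\R$ write $y=P+t^Rz$,
with $P\in\La_P$ and $z$ as before. Then $\rho(y)-y=t^R(\rho(z)-z)$ has
no exponents below $R$. As $R$ is arbitrary, $\rho(y)=y$.
\end{proof}

\subsection{Acyclic complexes}

\begin{proof}[Proof of part (3)]
If $C$ is finitely generated and acyclic, then $\la(C)(1)=\chi(C)=0$.
The group $\La_P^{(0)}$ is generated by the elements $t^a-t^b$ with
$a<b$. Such an element is the value of $\la$ on the cone of the
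identity map $E_1(b)\to E_1(a)$, which is acyclic. So the image of
$K(\ac\Cfg)$ is $\La_P^{(0)}$.

For injectivity, let $C$ be an object of $\ac\Cfg$ with $\la(C)=0$, and
fix an upper bound $R$ of $\Spec(C)$. For a tame complex $A$ with
spectrum in $\Spec(C)$, let $A^R$ be the same complex with all non-zero
vectors moved to level $R$. The identity $A^R\to A$ preserves
filtrations, and
\[
\Phi(A)=\Cone(\id:A^R\to A)
\]
is finitely generated and acyclic. For $f:A\to B$ we have
$\Phi(\Cone f)\cong\Cone(\Phi f)$. Indeed, both sides have underlying
filtered space $B\oplus TA\oplus TB^R\oplus T^2A^R$, and changing the
sign on the last summand matches the differentials. Hence
$v(A)=[\Phi(A)]\in K(\ac\Cfg)$ is additive. Since $C$ and $C^R$ are
both acyclic, Lemma \ref{l:cancel} gives
\[
0=[\Phi(C)]=[C]-[C^R]\qquad\text{in }K(\ac\Cfg).
\]
Any contraction of $C^R$ preserves its filtration, which has only one
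level. So $C^R\cong0$ in $\Cfg_0$, and $[C]=0$.

Finally, tensoring with an object of $\Cfg$ preserves acyclicity. The
assertions about the module structure thus follow from
\eqref{eq:product}, as in \S\ref{ss:12}.
\end{proof}

\begin{rem}
In terms of barcodes, $\Phi$ is the usual operation of cutting off the
infinite bars at $R$. It realizes on complexes the map
$[A]\mapsto[A]-\chi(A)[E_1(R)]$. For $R=0$ this map of $K$-groups
appears in \cite[\S4.3]{BCZ}, where it is obtained as a consequence of
the theorem.
\end{rem}

\section{The symplectic application}\label{s:symp}

\subsection{Decompositions of embedded Lagrangians}
Let $\C=\C\fuk(\X)$, and let $\F\subset\X$ be closed under shifts and
translations. A \emph{reduced decomposition} $D$ of an object $N$, of
weight $r$, consists of exact triangles in $\C_0$
\begin{equation}\label{eq:triangles}
F_j\to Y_{j-1}\to Y_j\to TF_j,\qquad F_j\in\F,\quad 1\le j\le k,
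\end{equation}
with $Y_0=0$, and of an $r$-isomorphism $\phi:Y_k\to N$. Put
\[
P_D=\sum_{i,j}\kappa(F_i,F_j),
\]
which is the polynomial $\kappa([D],[D])$ of \cite{BCZ}. Let $b$ be the
largest number of bars in one of the graded modules $H(F_i,F_j)$, all
degrees being counted together.

If the non-zero terms of $P\in\La_P$ have exponents
$\alpha_1<\dots<\alpha_m$, then $\gap(P)$ is the least of the numbers
$\alpha_{i+1}-\max\{\alpha_i,0\}$ with $1\le i<m$ and
$\alpha_{i+1}\ge0$. It is $0$ if there is no such $i$. Set
\[
\mathscr{R}^{\F}(N)=\inf_D\ \frac{k^2\,r\,b}{\gap(P_D)},
\]
where $D$ runs through the reduced decompositions of $N$ with
$\gap(P_D)\ne0$, and $\inf\emptyset=\infty$.

\begin{thm}[{\cite[Theorem 8.1.4]{BCZ}}]\label{t:symp}
For every $N\in\X$ we have $\mathscr{R}^{\F}(N)\ge\frac14$.
\end{thm}

\begin{proof}
Fix $D$ with $g=\gap(P_D)>0$, and write $P=P_D$ and $Y=Y_k$. Let
$\mathcal{E}$ be the set of positive real numbers that are an endpoint
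of a bar of some $H(F_i,F_j)$. Clearly $\#\mathcal{E}\le2k^2b$, so it
suffices to prove
\begin{equation}\label{eq:sharp}
g\le2r\cdot\#\mathcal{E}.
\end{equation}
Call $s\ge0$ \emph{regular} if $(s,s+2r]$ does not meet $\mathcal{E}$.
The other points of $[0,\infty)$ lie in the intervals $[c-2r,c)$,
$c\in\mathcal{E}$, so they form a set of measure at most
$2r\cdot\#\mathcal{E}$. We will find an interval of length $g$ in this
set.

Use the long exact sequences of \eqref{eq:triangles} to pass
inductively from the modules $H(F_i,F_j)$ to $H(F_i,Y)$, and then to
$H(Y,Y)$. By (F1) and \eqref{eq:euler}, each $H^s(Y,Y)$ is finite
dimensional, and
\begin{equation}\label{eq:chiY}
\chi\bigl(H^s(Y,Y)\bigr)=\sum_{i,j}\chi\bigl(H^s(F_i,F_j)\bigr)
=P_{\le s}.
\end{equation}
Now let $s$ be regular. For $s\le s'\le s+2r$, the map $i_{s,s'}$ is an
isomorphism on every $H(F_i,F_j)$. By the same induction and the five
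lemma, it is an isomorphism on $H(Y,Y)$. By (F2), it is also an
isomorphism on $H(N,N)$.

For $f\in H^s_q(Y,Y)$ and $h\in H^s_q(N,N)$, the identities
\eqref{eq:inverses} give
\begin{align*}
i_{s,s+2r}(f)&=T^q\psi'\circ(T^q\phi\circ f\circ\psi')\circ\phi,\\
i_{s,s+2r}(h)&=T^q\phi\circ(T^q\psi\circ h\circ\phi)\circ\psi.
\end{align*}
So these two isomorphisms factor through $H_q^{s+r}(N,N)$ and
$H_q^{s+r}(Y,Y)$, respectively. Therefore
\[
\dim H^s_q(Y,Y)\le\dim H^0_q(N,N)\le\dim H^{s+r}_q(Y,Y)
=\dim H^s_q(Y,Y).
\]
By \eqref{eq:chiY}, $P_{\le s}$ has the same value $\chi(H^0(N,N))$ at
all regular $s$. All large $s$ are regular, so this value is $P(1)$.

Let $nt^\alpha$, $n\neq0$, be the top term of $P$. By the definition of
the gap, $\alpha-g\ge0$ and $P$ has no exponent in $(\alpha-g,\alpha)$.
For $s\in[\alpha-g,\alpha)$ we thus have $P_{\le s}=P(1)-n\ne P(1)$.
No point of this interval is regular, which proves \eqref{eq:sharp}.
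\end{proof}

\begin{rem}
(a) The proof in \cite{BCZ} also starts from the $2r$-interleaving of
$H(Y,Y)$ with $H(N,N)$, and from the additivity \eqref{eq:chiY}, which
underlies the pairing $\kappa$. It goes on to use the isometry theorem,
persistence Morse inequalities, a bound for the number of bars of a
cone, and an inductive count of bars in growing windows. The five lemma
and the covering by intervals replace these four steps.

(b) Interleaved modules are known to have close Euler characteristic
curves. See \cite[Lemma 6.5]{CC} for an integral bound, and \cite{KMM}
for agreement away from critical values. Both arguments go through
matchings of barcodes.

(c) Inequality \eqref{eq:sharp} is stronger than the theorem, since it
ignores multiplicities and non-positive endpoints. In the plumbing
example of \cite[\S8.3]{BCZ} one has $g=a$ and $\mathcal{E}=\{a\}$, so
it gives $r\ge a/2$.
\end{rem}

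\subsection{An example}\label{ss:example}
The formula displayed in \cite[\S8.1]{BCZ} for the bar count takes a
maximum over individual degrees. The proof there uses the total over
all degrees, as we have done. The following example shows that the
total is necessary.

Let $M$ be the plumbing of two copies of $T^*S^1$, with core circles
$\gamma,\gamma'$ meeting once. On $\mathbb{CP}^{m-1}$ take the Morse
function $f=\sum_{j=0}^{m-1}j|z_j|^2/\sum_j|z_j|^2$. It has one
critical point of index $2j$ and value $j$ for each $0\le j<m$. In
$T^*\mathbb{CP}^{m-1}\times M$ consider
\[
N=\mathbb{CP}^{m-1}\times\gamma,\qquad
L=\operatorname{graph}(df)\times\gamma',
\]
and let $\F=\X$ consist of their shifts and translates. The $m$ points
of $N\cap L$ have distinct degrees of the same parity, so the Floer
differentials vanish. For a suitable primitive on $L$,
\[
\kappa(N,L)=\pm\sum_{j=m}^{2m-1}t^{j},\qquad
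\kappa(L,N)=\pm\sum_{j=m}^{2m-1}t^{-j}.
\]
Also $\kappa(N,N)=\kappa(L,L)=0$, as
$\chi(\mathbb{CP}^{m-1}\times S^1)=0$. Each of the four modules has at
most one bar in any given degree.

Let $\Sigma^1L$ be $L$ shifted up by $1$. The cone $Q$ of the canonical
map $\Sigma^1L\to L$ is $1$-acyclic, so the projection $N\oplus Q\to N$
is a $1$-isomorphism. This gives a reduced decomposition $D$ of $N$
with $r=1$ and $(F_1,F_2,F_3)=(T^{-1}N,T^{-1}L,\Sigma^1L)$. We find
\begin{align*}
P_D&=(1-t)\,\kappa(N,L)+(1-t^{-1})\,\kappa(L,N)\\
&=\pm(t^m-t^{2m})\pm(t^{-m}-t^{-2m}),
\end{align*}
so $\gap(P_D)=m$. With the degree-by-degree count, the quotient in the
definition of $\mathscr{R}^{\F}(N)$ would be $9/m$, which is less than
$\frac14$ for $m>36$. With the total count $b=2m$, it equals $18$.

\end{document}
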